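\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-2}

\begin{document}

\title{Hawking evaporation and the minimum excess over the Landauer bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a black hole evaporating into a heat bath must exceed the Landauer bound, however slowly the process is run, and we find the smallest possible excess. In the semiclassical emission--absorption model, a Schwarzschild black hole of large entropy $S_0$ taken from mass $M_0$ to mass $M_f$ dissipates a fractional excess of $4(M_0-M_f)/[(M_0+M_f)\ln S_0]$ under the best prescribed history of the bath temperature. The cause is the amplification of Hawking fluctuations by the negative heat capacity, and the answer does not depend on the greybody factors. With $I$ nats of feedback, $\ln S_0$ is replaced by $\ln S_0+2I$. We prove the lower bound and construct protocols that attain it. We also extend the result to Barrow entropy, where the coefficient measures the fractal parameter.
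\end{abstract}

\maketitle

\section{Introduction}

The Landauer Principle \cite{Landauer} sets the price of erasure. A system that loses one bit must give its surroundings at least $\ln 2\,k_{\rm B}T$ of heat, $T$ being the temperature of those surroundings. An ordinary memory can approach this price as closely as desired by working slowly, with an excess that falls inversely with the duration \cite{Proesmans}.

Cort\^es and Liddle \cite{CL} applied the Principle to Hawking evaporation \cite{Hawking}. They found that a black hole gives up $\ln 2\,k_{\rm B}T_{\rm BH}$ for each bit of Bekenstein--Hawking entropy \cite{Bekenstein} that it loses. Noting that it can radiate into a medium at any temperature up to $T_{\rm BH}$, they concluded that evaporation saturates the bound. However, equality needs a medium at $T_{\rm BH}$ itself, where net evaporation stops. This leaves the question of how closely a black hole that does evaporate can approach the bound.

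In this article we answer that question. Let the mass fall from $M_0$ to $M_f$, and let the bath temperature be varied in any way, for any length of time, using at most $I$ nats of information about the black hole. We find that the least heat per bit, in units of the Landauer value at the temperature of the bath, is
\begin{equation}
\label{e:main}
1+\frac{M_0-M_f}{M_0+M_f}\;\frac{4+o(1)}{\ln S_0+2I}\,,
\end{equation}
where $S_0\gg1$ is the initial entropy. Without feedback there is therefore no reversible limit for a given black hole, and the excess falls only logarithmically with its size.

\section{Entropy, fluctuations, and black hole evaporation}

We use Planck units with $k_{\rm B}=1$, so that $S=4\pi M^2$. Put $N=S_0$ and $x=M/M_0$, and measure energies and temperatures in units of $M_0/N$. The entropy and Hawking temperature are then
\begin{equation}
S=Ns(x)\,,\qquad s(x)=x^2\,,\qquad T(x)=\frac1{s'(x)}\,.
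\end{equation}
The bath has temperature $\theta(t)\in(0,\theta_{\max}]$, an arbitrary measurable function of time.

We model the mass as a Markov process driven by single quanta, with the usual spontaneous and stimulated rates \cite{Hawking,Page,BM}. In a suitable time unit, quanta of energy $\omega$ are emitted and absorbed at rates $Nk_-d\omega$ and $Nk_+d\omega$, where
\begin{equation}
\label{e:rates}
\begin{aligned}
k_-&=G(x\omega)\,n(\omega/T)\,[1+n(\omega/\theta)]\,,\\
k_+&=G(x\omega)\,n(\omega/\theta)\,[1+n(\omega/T)]\,,
\end{aligned}
\end{equation}
and $n(v)=1/(e^v-1)$. Here $G$ is the greybody factor summed over partial waves and massless species. We assume only that $0\le G(v)\le Cv^2$, which says that the absorption cross-section is bounded, and that $G$ is not almost everywhere zero.\footnote{For fermions, $n$ is the Fermi function and $1+n$ becomes $1-n$. The argument is the same.}

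Each event changes $x$ by $z/N$, with $z=\pm\omega$, and produces entropy
\begin{equation}
\sigma=N[s(x+z/N)-s(x)]-z/\theta\,.
\end{equation}
(We set $s=0$ for $x<0$.) The run starts at exactly $x=1$ and ends at the first time $\tau$ when $x\le x_f=M_f/M_0$. If that never happens, $\tau=\infty$. Summing $\sigma$ over events gives
\begin{equation}
\Sigma_\tau=\int\frac{dQ}{\theta}-(S_0-S_\tau)\,,
\end{equation}
where $dQ$ is the heat given to the bath. This is the excess over the Landauer bound. Up to the last quantum, the heat per bit in Landauer units is $1+\Sigma_\tau/(S_0-S_f)$, with $S_f=Ns(x_f)$.

A \emph{controller with $I$ nats} has a list, fixed in advance, of at most $e^I$ temperature histories. On each run it follows one of them, and which one may depend causally on any observations of the black hole. Thus $I=0$ means a single prescribed history.

Fix $x_f\in(0,1)$, $\theta_{\max}\ge T(x_f)$ and $\gamma\in(0,1/2)$, and allow any $0\le I\le N^\gamma$. Define
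\begin{equation}
\label{e:star}
\Lambda=\tfrac12\ln N+I\,,\qquad \Sigma_*=\frac{N\ell^2}{\Lambda}\,,
\end{equation}
where $\ell=\int_{x_f}^1\sqrt{s''}\,dx=\sqrt2\,(1-x_f)$. The precise meaning of Eq.~(\ref{e:main}) is that, for every fixed $\eta>0$, the following hold as $N\to\infty$.
\begin{itemize}
\item[(A)] The probability that $\tau<\infty$ and $\Sigma_\tau\le(1-\eta)\Sigma_*$ tends to zero, uniformly over all controllers with $I$ nats.
\item[(B)] There are controllers with $I$ nats for which the probability that $\tau<\infty$ and $\Sigma_\tau\le(1+\eta)\Sigma_*$ tends to one.
\end{itemize}
Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $N$, $I$ or the temperature history.

\emph{Properties of the rates.} Write $\langle g\rangle=\int[k_+g(\omega)+k_-g(-\omega)]\,d\omega$. On any compact range of positive masses, and for all allowed $\theta$,
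\begin{align}
\langle e^{c|z|}\rangle&\le C\,,\label{e:P1}\\
\langle z\rangle&=\kappa(x,\theta)\,(\theta-T)\,,\label{e:P2}\\
\langle z^2\rangle&=2\kappa T^2+O(|\theta-T|)\,,\label{e:P3}\\
\langle1-e^{-\sigma/2}\rangle&\ge c\,(\theta-T)^2\,,\label{e:P4}
\end{align}
where $\kappa$ is Lipschitz and $c\le\kappa\le C$.

Equation~(\ref{e:P1}) holds because $G$ cancels the two poles in Eq.~(\ref{e:rates}) at $\omega=0$, while the rates fall exponentially at large $\omega$. For Eq.~(\ref{e:P2}), we have $\langle z\rangle=x^{-2}[F(x\theta)-F(xT)]$ with
\begin{equation}
F(b)=\int_0^\infty v\,G(v)\,n(v/b)\,dv\,.
\end{equation}
This function is $C^2$ on $[0,\infty)$ and has $F'>0$ for $b>0$. Its divided difference supplies $\kappa$.

For Eq.~(\ref{e:P3}), use
\begin{equation}
\partial_\theta n(\omega/\theta)=\frac{\omega\,n(1+n)}{\theta^2}\le \frac{Ce^{-c\omega}}{\omega}\,.
\end{equation}
The bound shows that $\langle z^2\rangle$ is Lipschitz in $\theta$, and the equality shows that $\langle z^2\rangle=2T^2\partial_\theta\langle z\rangle$ at $\theta=T$.

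Finally, convexity of $s$ gives $\sigma\ge\sigma_0\equiv(1/T-1/\theta)z$, and the rates obey $k_+/k_-=e^{(1/T-1/\theta)\omega}$. Hence
\begin{equation}
\langle1-e^{-\sigma/2}\rangle\ge\int\big(\sqrt{k_+}-\sqrt{k_-}\big)^2d\omega\ge\frac{\langle z\rangle^2}{2\langle z^2\rangle}\,,
\end{equation}
the last step by Cauchy--Schwarz. This proves Eq.~(\ref{e:P4}), and shows that its left side is non-negative at every mass. Nothing else about the rates will be used.

\emph{Removing the greybody factors.} We now change variables. Let $r(x)$ be the thermodynamic length coordinate \cite{Ruppeiner,SB}, defined by $r'=\sqrt{s''}$. Here $r=\sqrt2\,x$, and its jumps are $\zeta/N$ with $\zeta=\sqrt2\,z$. Put $r_0=r(1)$ and $r_f=r_0-\ell$. Let $W=(r_f,r_0+\ell)$, and take a compact interval $W'\subset(0,\infty)$ whose interior contains the closure of $W$.

Let $q(t)$ be the value of $r$ at which the Hawking temperature equals $\theta(t)$. If that value lies outside $W'$, take the nearest endpoint instead. Write $x_q$ for the corresponding mass, and call $w=r-q$ the \emph{lag}. For $r\in W$, the ratio $(\theta-T)/w$ is Lipschitz in $r$ and lies between $c$ and $C$.

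We also change the clock, by $dt\to\mu\,dt$ with $\mu=\kappa(x_q,\theta)\,|T'(x_q)|$, and absorb the factor $1/\mu$ into $\langle\cdot\rangle$. The new time counts $e$-folds of the thermal instability. For a prescribed history the change is deterministic, and $c\le\mu\le C$.

Using $r'^2=s''$ and $|T'|=s''T^2$, Eqs.~(\ref{e:P1})--(\ref{e:P4}) become, on the closure of $W$,
\begin{align}
\langle\zeta\rangle&=h(r,\theta)\,w+O(1/N)\,,\label{e:N1}\\
\langle\zeta^2\rangle&=2+O(|w|+1/N)\,,\qquad\langle e^{c|\zeta|}\rangle\le C\,,\label{e:N2}\\
\langle1-e^{-\sigma/2}\rangle&\ge c\,w^2\,.\label{e:N3}
\end{align}
The function $h=r'\kappa\,(\theta-T)/(\mu w)$ is Lipschitz in $r$ and satisfies
\begin{equation}
\label{e:h}
c\le h\le C\,,\qquad h=1+O(|w|)\,.
\end{equation}
For small $|w|$ we have $1/T-1/\theta=r'w\,[1+O(|w|)]$, so that
\begin{equation}
\label{e:N4}
\begin{gathered}
\langle\sigma_0\rangle=w^2+O(|w|^3+1/N)\,,\qquad|\sigma_0|\le C|wz|\,,\\
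0\le\sigma-\sigma_0\le Cz^2(1+|z|)/N\,.
\end{gathered}
\end{equation}
The $O(1/N)$ terms vanish for the rates of Eq.~(\ref{e:rates}). We carry them so that the proof also covers the Barrow case.

These equations suggest the answer. Near equilibrium $\dot r\simeq w$ and $\dot\Sigma\simeq Nw^2$, so covering a distance $\ell$ in time $t$ costs at least $N\ell^2/t$. But fluctuations of size $N^{-1/2}$ grow like $e^t$, and control is lost at $t\simeq\frac12\ln N$. Each nat of feedback should buy one more $e$-fold. The next two sections prove this, allowing for rare trajectories and for excursions far from equilibrium.

\emph{Two tools.} If $Y_t$ is a sum over events of increments $a$, then $\exp(Y_t-N\int\langle e^a-1\rangle dt)$ is a non-negative local martingale. Therefore
\begin{equation}
\label{e:E}
\Pr\Big[\sup_t\Big(Y_t-N\!\int_0^t\!\langle e^a-1\rangle dt'\Big)\ge b\Big]\le e^{-b}\,.
\end{equation}
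Write $dr=\langle\zeta\rangle dt+dX$, where $X$ is a martingale stopped on leaving $W$. For a deterministic weight $0\le g(t)\le1$ with $\int g^2dt\le B$, and for $0<b\le B$,
\begin{equation}
\label{e:conc}
\Pr\Big[\sup_t\Big|\int_0^tg\,dX\Big|\ge b\Big]\le2e^{-cNb^2/B}\,.
\end{equation}
This follows from Eq.~(\ref{e:E}) with $a=\pm\nu g\zeta$ and $\nu$ a small multiple of $b/B$, since then $\langle e^a-1-a\rangle\le C\nu^2g^2$.

The second tool compares $r$ with a noiseless trajectory. Extend $h$ to all $r$ by keeping it constant beyond each end of $W$, and let $y(t)$ solve
\begin{equation}
\label{e:y}
\dot y=h(y,\theta)\,(y-q)\,.
\end{equation}
Put $D=r-y$. Since $h(r)w-h(y)(y-q)=h(y)D+[h(r)-h(y)]w$, while $r\in W$ we have
\begin{equation}
\label{e:D}
dD=[mD+O(1/N)]\,dt+dX\,,
\end{equation}
with $m=h(y)+O(|w|)$. In particular,
\begin{equation}
\label{e:m}
m\ge c-C|w|\,,\qquad m=1+O(|w|+|D|)\,.
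\end{equation}

\section{The unavoidable dissipation}

We first prove (A) for one prescribed history. Fix $\eta\in(0,1/5)$ and call a run \emph{efficient} if $\tau<\infty$ and $\Sigma_\tau\le(1-5\eta)\Sigma_*$. Put $t_1=(1+\eta)\Lambda$, and let $\tau_1$ be the earlier of $t_1$ and the first exit from $W$. Then $\tau_1\le\tau$. Our range of $I$ ensures that $\Lambda=o(\Sigma_*)$. We call an event \emph{negligible} if its probability is at most $Ce^{-cN/\Lambda}$.

\emph{An efficient run has small lag.} Apply Eq.~(\ref{e:E}) with $a=-\sigma/2$, starting at $\tau_1$. Because $\langle1-e^{-\sigma/2}\rangle\ge0$ at every mass, a later fall of $\Sigma$ by $\eta\Sigma_*$ is negligible. We may therefore assume $\Sigma_{\tau_1}\le(1-4\eta)\Sigma_*$.

For $0<\lambda\le1/2$ define $\psi=\langle1-e^{-\lambda\sigma}\rangle/\lambda$. Concavity of $1-e^{-\lambda\sigma}$ in $\lambda$, with Eq.~(\ref{e:N3}), gives
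\begin{equation}
\label{e:psi1}
\psi\ge2\langle1-e^{-\sigma/2}\rangle\ge c\,w^2
\end{equation}
throughout $W$. Near equilibrium we use instead
\begin{equation}
1-e^{-\lambda\sigma}\ge\lambda\sigma_0-\tfrac12\lambda^2\sigma_0^2\,e^{\lambda|\sigma_0|}\,.
\end{equation}
By Eqs.~(\ref{e:P1}) and (\ref{e:N4}), we can fix $\lambda$ and $\rho>0$ so small that
\begin{equation}
\label{e:psi2}
\psi\ge(1-\eta)w^2-C/N\qquad\text{for }|w|\le\rho\,.
\end{equation}
Now take $a=-\lambda\sigma$ and $b=\lambda\eta\Sigma_*$ in Eq.~(\ref{e:E}). Apart from a negligible event, an efficient run has $N\int_0^{\tau_1}\psi\,dt\le(1-3\eta)\Sigma_*$. Equations~(\ref{e:psi1}) and (\ref{e:psi2}) then give, for large $N$,
\begin{equation}
\label{e:lag}
\int_0^{\tau_1}\!w^2dt\le\frac C\Lambda\,,\qquad\int_{\rm near}\!w^2dt\le(1-\eta)\frac{\ell^2}\Lambda\,,
\end{equation}
where `near' denotes the times before $\tau_1$ with $|w|\le\rho$. In the second bound we used $t_1/N=o(1/\Lambda)$ and $1-2\eta\le(1-\eta)^2$.

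\emph{An efficient run is slow.} By Cauchy--Schwarz, the near times contribute at most $\ell\sqrt{1-\eta^2}$ to $\int|w|dt$. The other times contribute at most $\rho^{-1}\int w^2dt=O(1/\Lambda)$. By Eq.~(\ref{e:conc}) with $B=t_1$, we have $|X_{\tau_1}|\le\eta^2\ell/4$ apart from a negligible event. Since $\langle\zeta\rangle=w+O(w^2+1/N)$,
\begin{equation}
|r_{\tau_1}-r_0|\le\ell\sqrt{1-\eta^2}+\frac{\eta^2\ell}4+O(1/\Lambda)<\ell\,.
\end{equation}
The black hole has therefore not left $W$. Up to negligible events, an efficient run belongs to
\begin{equation}
H=\Big\{r\in W\text{ on }[0,t_1]\,,\ \int_0^{t_1}w^2dt\le1\Big\}\,.
\end{equation}

\emph{The black hole cannot be held that long.} We claim that for every $\beta\in(0,1)$ and large $N$,
\begin{equation}
\label{e:hold}
\Pr[H]\le C\sqrt N\,e^{-\beta t_1}\,.
\end{equation}
To prove it, solve Eq.~(\ref{e:y}) backwards from $y(t_1)=r_0$. Backwards in time $y$ moves towards $q$, so it stays in $W'$. Hence $y$ is deterministic and $|D|\le C$ while $r\in W$.

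Choose $\alpha\in(\beta,1)$ and define
\begin{equation}
\phi(u)=\mathbb E\,|u+Z|^{-\alpha}\,,
\end{equation}
with $Z$ a standard normal variable. The function $\mathbb E|u+\sqrt v\,Z|^{-\alpha}$ solves the heat equation $\partial_v=\frac12\partial_u^2$ and is homogeneous of degree $-\alpha$ in $(u,\sqrt v)$. Combining these facts at $v=1$ gives
\begin{equation}
\label{e:eig}
u\phi'+\phi''=-\alpha\phi\,.
\end{equation}
Also $\phi$ is smooth and positive, with
\begin{equation}
\label{e:phib}
\begin{gathered}
c\le(1+|u|)^\alpha\phi(u)\le C\,,\\
|\phi^{(j)}(u)|\le C(1+|u|)^{-j}\phi(u)\qquad(j\le3)\,.
\end{gathered}
\end{equation}
To see this, split $|u|^{-\alpha}$ into a compactly supported part and a smooth tail before convolving with the Gaussian. The first part gives Gaussian decay, and derivatives can be moved onto the second.

Consider the test function
\begin{equation}
f(D)=\phi(u)\,e^{-AD^2}\,,\qquad u=\sqrt N\,D\,,
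\end{equation}
where the constant $A$ will be chosen shortly. By Eq.~(\ref{e:D}) and Taylor's theorem, the drift of $f(D_t)$ is
\begin{equation}
\mathcal Gf=[mD+O(1/N)]f'+\frac{\langle\zeta^2\rangle}{2N}f''+R\,.
\end{equation}
Equation~(\ref{e:phib}) gives $|f'''|\le C_AN^{3/2}\phi$ and $\phi(u+v)\le C(1+|v|)\phi(u)$. Since $D$ is bounded, the remainder obeys
\begin{equation}
|R|\le C_AN^{-1/2}\big\langle|\zeta|^3(1+|\zeta|)\big\rangle f\,.
\end{equation}
Differentiating $f$ explicitly, we find
\begin{equation}
\frac{\mathcal Gf}f=m\frac{u\phi'}\phi+\frac{\langle\zeta^2\rangle}2\frac{\phi''}\phi-2AmD^2+O_A(N^{-1/2})\,.
\end{equation}
Inserting Eqs.~(\ref{e:N2}), (\ref{e:m}) and (\ref{e:eig}) yields
\begin{equation}
\begin{split}
\frac{\mathcal Gf}f\le{}&-\alpha+C(|w|+|D|)\\
&-2A(c-C|w|)D^2+O_A(N^{-1/2})\,,
\end{split}
\end{equation}
with $c$ and $C$ independent of $A$.

Fix $A$ so large that $C|D|-2AcD^2\le(\alpha-\beta)/3$ for all $D$. The terms proportional to $|w|$ are then at most $(\alpha-\beta)/3+C'w^2$ for some constant $C'$. For large $N$ this leaves $\mathcal Gf\le(-\beta+C'w^2)f$. Consequently
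\begin{equation}
f(D_t)\exp\Big(\beta t-C'\!\int_0^tw^2dt'\Big)\,,
\end{equation}
stopped at $\tau_1$, is a non-negative supermartingale. It starts below a constant, and on $H$ it ends above $cN^{-\alpha/2}e^{\beta t_1}$. Markov's inequality proves Eq.~(\ref{e:hold}).

Taking $\beta=(1+\eta/2)/(1+\eta)$, we conclude that for every prescribed history
\begin{equation}
\label{e:one}
\Pr[\text{efficient}]\le Ce^{-I-\eta\Lambda/2}+Ce^{-cN/\Lambda}\,.
\end{equation}

\emph{Feedback.} Return to the original clock, and construct the controlled process and the processes for all listed histories from the same Poisson events. If the controller follows a given history up to $\tau$, its trajectory coincides with that history's trajectory up to $\tau$. So the controlled run can be efficient only if one of at most $e^I$ prescribed runs is efficient. Multiplying Eq.~(\ref{e:one}) by $e^I$, and using $I\le\Lambda=o(N/\Lambda)$, bounds its probability by $Ce^{-\eta\Lambda/2}$. This tends to zero, and since $\eta$ is arbitrary, (A) follows.

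\section{Reaching the limit}

We now prove (B). Fix a small $\eta>0$ and put
\begin{equation}
t_2=(1-\eta)\Lambda\,,\quad\epsilon=\frac{(1+\eta)\ell}{t_2}\,,\quad\delta=\frac{\ln N}{\sqrt N}\,.
\end{equation}
The controller keeps an estimate $y$ of the black hole's position, starting from $y=r_0$, and sets the bath to $q=y+\epsilon$. It evolves the estimate by Eq.~(\ref{e:y}), so that $\dot y=-\epsilon[1+O(\epsilon)]$. If $y$ reaches $r_f-\epsilon/2$, it holds the temperature fixed thereafter. Thus $q>r_f$, and $\theta$ stays below $\theta_{\max}$.

The estimate will remain accurate for a time
\begin{equation}
d=\ln\frac\epsilon{\delta\ln N}=\tfrac12\ln N-\ln\Lambda-2\ln\ln N+O(1)\,.
\end{equation}
Because $\gamma<1/2$, we have $c\ln N\le d\le\Lambda$ and $d=\frac12\ln N-o(\Lambda)$.

If $t_2\le d$, there is one stage of length $t_2$ and no measurement. This is always so for $I=0$ and large $N$. Otherwise, divide the first $t_2-d$ of the time into $J=\lceil(t_2-d)/d\rceil$ stages of lengths $d_j\le d$, and follow them by a last stage of length $d$. Note that $J\le t_2/d=O(\Lambda/\ln N)$.

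After each of the first $J$ stages, the controller learns $D=r-y$ to the nearest multiple of $\delta$ and adds that multiple to $y$. If $|D|>C_1\delta e^{d_j}$, it instead receives a single failure symbol and freezes the temperature. The constant $C_1$ is fixed below. Each measurement has at most $Ce^{d_j}$ outcomes, so the logarithm of the number of histories is at most
\begin{equation}
t_2-d+CJ=I-\eta\Lambda+o(\Lambda)<I\,.
\end{equation}
This is therefore a controller with $I$ nats.

Each stage starts with $|D|\le\delta$. Follow it until it ends, or $r$ leaves $W$, or $|D|$ exceeds $\epsilon$, or the temperature is frozen. Until then $|w|\le2\epsilon$, so $m=1+O(\epsilon)$. Measuring time from the start of the stage, Eq.~(\ref{e:D}) gives
\begin{equation}
\begin{split}
e^{-t}D_t={}&D_0+\int_0^te^{-t'}dX\\
&+\int_0^te^{-t'}\big[(m-1)D+O(1/N)\big]dt'\,.
\end{split}
\end{equation}
By Eq.~(\ref{e:conc}) with $B=1$, the stochastic integral stays below $\delta$ in magnitude except with probability $2e^{-c\ln^2N}$. With probability tending to one, this holds in all $J+1$ stages. Gronwall's inequality and $\epsilon d=O(1)$ then give
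\begin{equation}
\label{e:track}
|D_t|\le3\delta\,e^{t+C\epsilon t}\le C_1\delta\,e^t\le\frac{C_1\epsilon}{\ln N}\,,
\end{equation}
which defines $C_1$. So $|D|$ never reaches $\epsilon$, and no measurement fails.

The corrections move $y$ by a total of $O(J\epsilon/\ln N)=o(1)$, so $r$ cannot leave $W$ at the top. The steady motion would lower $y$ by $[1+\eta+o(1)]\ell$ in time $t_2$. By Eq.~(\ref{e:track}), $r$ passes $r_f$ before $y$ reaches $r_f-\epsilon/2$. Hence $\tau\le t_2$.

Throughout the run $w=-\epsilon[1+o(1)]$. By Eq.~(\ref{e:N4}), the drift contributes to $\Sigma_\tau$ at most
\begin{equation}
[1+o(1)]N\epsilon^2t_2+O(t_2)=\Big[\frac{(1+\eta)^2}{1-\eta}+o(1)\Big]\Sigma_*\,.
\end{equation}
The martingale part of $\Sigma$, stopped as above, has variance at most $CN\epsilon^2t_2=O(\Sigma_*)$. By Chebyshev's inequality it is $o(\Sigma_*)$ in probability. Since $\eta$ is arbitrary, (B) follows.

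Together, (A) and (B) show that the least entropy production in evaporating a Schwarzschild black hole into a heat bath is asymptotically
\begin{equation}
\label{e:result}
\Sigma_*=\frac{4\,\big(\sqrt{S_0}-\sqrt{S_f}\,\big)^2}{\ln S_0+2I}\,.
\end{equation}
Dividing by $S_0-S_f$ gives Eq.~(\ref{e:main}). We call this result the \emph{Landauer gap} of Hawking evaporation. The optimal bath has a simple description: it has the Hawking temperature of a black hole heavier than the current estimate by about $(M_0-M_f)/\Lambda$.

Without feedback, and for small $M_f/M_0$, the fractional gap approaches $4/\ln S_0$. This leading-order expression is about $2\%$ for a solar-mass black hole and $4\%$ for one of $10^{12}$~kg. Reducing the gap to a smaller fraction $\xi$ takes about $2/\xi-\frac12\ln S_0$ nats of feedback. Erasing the controller's own record adds a Landauer cost of at most $I$, which is $o(\Sigma_*)$ and so leaves Eq.~(\ref{e:result}) unchanged.

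\section{Existing literature}

The closest earlier work is Ref.~\cite{CL}, whose relation between mass loss and entropy loss remains valid here. It has been used to fix the spacing of area levels \cite{Bagchi} and to test generalized entropies \cite{Sadeghi}, in both cases with the Hawking temperature standing for that of the environment. Andrade et al.\ \cite{Andrade} added the finite-reservoir corrections of Reeb and Wolf \cite{RW}, which vanish for an infinite reservoir. The gap found here is present for an infinite one. Zurek \cite{Zurek} and Page \cite{Page83} calculated the entropy produced by evaporation into vacuum, and Saida \cite{Saida} treated evaporation into a heat bath as a nonequilibrium process.

The bound of the form (length)$^2$/(time) is due to Salamon and Berry \cite{SB}. Finite-time methods of this kind have been applied to black holes by Gruber and collaborators \cite{Gruber,Bravetti} and by Avramov et al.\ \cite{Avramov}. Wang et al.\ \cite{Wang} recently used optimal transport to treat phase transitions of charged anti-de Sitter black holes. The dissipation bounds of Refs.~\cite{Gruber,Wang} tend to zero as the duration grows. In our problem the duration is unrestricted, and the dynamics itself limits how much of it is useful.

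The instability of a black hole in an infinite bath was pointed out by Hawking \cite{Hawking76}, who also showed that a small enough box removes it. Such a box permits reversible cycles \cite{PT}. This does not conflict with our result, because the radiation in the box responds continuously to the mass of the black hole and so is not a bath with a prescribed temperature. The growth of mass fluctuations during evaporation was studied by Hu and Roura \cite{HR}, and the logarithmic escape time from an unstable state is familiar in statistical physics \cite{Suzuki}.

That one nat of feedback offsets one $e$-fold of instability is the content of the data-rate theorems of control theory \cite{TM,NE}; see Ref.~\cite{Leighton} for a recent treatment of noisy physical systems. Measuring information by counting open-loop histories follows the idea of invariance entropy \cite{CK}. Exponential martingales for entropy production are also standard \cite{Neri}. Our contribution is the sharp minimum, Eq.~(\ref{e:result}), proved for the full nonlinear jump process and all admissible temperature histories. We are not aware of an earlier statement of it, or of its logarithmic scaling.

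\section{Extension to Barrow entropy}

Barrow's fractal horizon \cite{Barrow} has entropy $S=(4\pi M^2)^{1+\Delta/2}$, with $0\le\Delta\le1$. Following Ref.~\cite{CL}, we assume that it radiates at the thermodynamic temperature. Our formulas then apply with $N$ the initial Barrow entropy and
\begin{equation}
s(x)=x^p\,,\qquad p=2+\Delta\,.
\end{equation}
We replace $G(x\omega)$ in Eq.~(\ref{e:rates}) by $x^jG(x\omega)$ for any fixed $j$. The choice $G(v)=v^2$, $j=\Delta$ gives the emission law ${\rm Power}\propto{\rm Area}\times T^4$ used in Ref.~\cite{CL}.

The derivation of Eqs.~(\ref{e:P1})--(\ref{e:P4}) is unchanged, apart from the factor $x^j$, because $s$ is still convex. The length coordinate is now
\begin{equation}
r(x)=2\sqrt{\frac{p-1}p}\;x^{p/2}\,.
\end{equation}
We continue it outside $W'$ as a $C^2$ function with $c\le r'\le C$ and $|r''|\le C$. Its jumps then satisfy
\begin{equation}
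\zeta=r'z+O(z^2/N)\,,\qquad|\zeta|\le C|z|\,.
\end{equation}
The identities $r'^2=s''$ and $|T'|=s''T^2$ still hold, so we recover Eqs.~(\ref{e:N1})--(\ref{e:N4}), the second term in $\zeta$ supplying their $O(1/N)$ corrections. The last bound in Eq.~(\ref{e:N4}) follows from Taylor's theorem, since $2\le p\le3$.

The proofs of (A) and (B) therefore apply as they stand, with $\ell=r(1)-r(x_f)$. They give
\begin{equation}
\Sigma_*=\frac{8(1+\Delta)}{2+\Delta}\,\frac{\big(\sqrt{S_0}-\sqrt{S_f}\,\big)^2}{\ln S_0+2I}\,.
\end{equation}
The coefficient rises from $4$ for a smooth horizon to $16/3$ for a maximally fractal one. The relation found in Ref.~\cite{CL} is the same for every $\Delta$, because it involves only the first derivative of the entropy. The gap involves the second derivative, and so distinguishes between these models.

\section{Conclusions}

We have determined how closely Hawking evaporation into a heat bath can approach the Landauer bound. The smallest excess is the squared thermodynamic length of the process divided by $\frac12\ln S_0+I$, the number of $e$-folds for which the thermal instability can be held in check. It is independent of the greybody factors and of the number of massless species, and it is attained by explicit protocols. The saturation described by Cort\^es and Liddle is recovered only in the limit of infinite entropy or unlimited feedback.

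The result is asymptotic in $S_0$ at fixed $M_f/M_0$, and holds within the semiclassical Markov model for thermal baths of bounded temperature. It does not cover the Planckian end of evaporation, non-thermal illumination, or black holes with spin or charge. For the last of these, stable and unstable directions can coexist, and it would be interesting to know how they share the dissipation.

\end{document}
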